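\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\C}{\mathbb{Z}/2}
\newcommand{\B}{\mathbb{B}}
\newcommand{\pp}{\widehat{\psi}}
\newcommand{\eep}{\widehat{\epsilon}}
\newcommand{\pa}{\partial}
\newcommand{\su}{\subseteq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Embeddings of Surfaces and Triple Points]
{Triple Points of Regular Homotopies \\ between Embedded Surfaces in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e,e'$ be regularly homotopic embeddings of a closed orientable surface of genus $n$ into $\E$. Nowik expressed the parity of the number of quadruple points in a regular homotopy between them as $\pp+(n+1)\eep$, where $\pp$ is a homological invariant and $\eep$ compares orientations. We prove that $e$ and $e'$ can be joined without any triple points if and only if $\pp$ and $\eep$ both vanish. In particular every eversion, in any genus, has a triple point, and we prove this for hypersurfaces of all dimensions. For every pair $e,e'$ we also find the least possible numbers of quadruple points and of simultaneous triple points.
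\end{abstract}

\maketitle

\section{Introduction}\label{A}

Let $F$ be a closed connected orientable surface of genus $n$ and let $e,e':F\to\E$ be regularly homotopic embeddings. We ask how much self-intersection a regular homotopy between them is forced to have. Nowik [N2] proved that the number of quadruple points of a generic one is congruent mod 2 to
$$\pp(e,e')+(n+1)\,\eep(e,e').$$
Here $\pp\in\C$ compares the homology classes of $F$ which bound on either side of the two embedded surfaces, and $\eep\in\C$ records whether the surface is turned inside out. When this sum is 1, a quadruple point is unavoidable. When it is 0, the formula neither forces nor removes any self-intersection.

We show that the two invariants, taken separately, settle the question. If both vanish, there is a regular homotopy with \emph{no triple points}, however knotted the embeddings are. If the sum vanishes but $\eep=1$, then triple points are unavoidable, but two at a time suffice and no quadruple point is needed. If the sum is 1, then one quadruple point and four triple points at a time suffice. The new obstruction is that no closed connected hypersurface can be turned inside out without a triple point.

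For the sphere that obstruction follows from the theorem of Max and Banchoff [MB] that every eversion has a quadruple point. In every positive genus, however, there are eversions with no quadruple points. For the torus, no finite order invariant even distinguishes the two ends of such an eversion: the formulae of [N2] and [N3] give the universal order one invariant the same value on both, and by [N4] it determines the invariants of higher order.

The closest earlier work on triple points is that of Seidel [Se]. It gives an invariant of immersed spheres without triple points, using the tree dual to the double curves, with each edge directed away from its partner. Section \ref{D} uses the same idea of locating a double curve relative to its partner. In positive genus double curves need not separate, so we work in $F\times[0,t]$, where the double surfaces do separate. A double surface may then be its own partner, and we treat this case by linking numbers. The constructions of Section \ref{E} refine the thin tubes and shrinkings by which [N2, Proposition 4.8] brings an embedding to standard form without quadruple points.

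\section{Totally Singular Subspaces and Singular Circles}\label{B}

Homology, intersection numbers and linking numbers are all taken mod 2. A \emph{circle} is a simple closed curve, and $T_c$ is the Dehn twist along the circle $c$.

Let $g:H_1(F)\to\C$ satisfy $g(x+y)=g(x)+g(y)+x\cdot y$. As in [N2], a \emph{totally singular decomposition} (TSD) is a pair $(A,B)$ of subspaces on which $g$ vanishes, with $H_1(F)=A\oplus B$. Then $\dim A=\dim B=n$, and the pair determines $g$. We assume that a TSD exists, which means that the Arf invariant of $g$ is 0. For two TSDs one sets
$$\pp(A,B;A',B')=\rank(T-Id)\bmod 2,$$
where $T$ is any linear map preserving $g$ with $T(A)=A'$ and $T(B)=B'$. By [N2, Section 2] this is well defined, is additive along a sequence of TSDs, and vanishes if $A=A'$ or $B=B'$. We will use it in the following classical form.

\begin{lemma}\label{dim}
$\pp(A,B;A',B')\equiv n-\dim(A\cap A')\equiv n-\dim(B\cap B') \pmod 2$.
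\end{lemma}

\begin{proof}
Write $A=K\oplus L$ and $A'=K\oplus L'$, where $K=A\cap A'$. An element of $L$ orthogonal to $L'$ lies in $(A')^\perp=A'$ and so is 0. Hence $L$ and $L'$ have dual bases $a_1,\dots,a_j$ and $b_1,\dots,b_j$, where $j=n-\dim K$. Let $T$ exchange each $a_i$ with $b_i$ and fix $(L\oplus L')^\perp$. Then $T$ preserves $g$, $T(A)=A'$ and $\rank(T-Id)=j$. Since $\pp(A',T(B);A',B')=0$, the first congruence follows. The second is symmetric.
\end{proof}

\begin{dfn}
A circle $c\su F$ is \emph{singular} if it is non-separating and $g([c])=0$. Two singular circles are \emph{adjacent} if they meet transversally in exactly one point. A \emph{chain of length $r$} is a sequence $c_0,\dots,c_r$ of singular circles, each adjacent to the next.
\end{dfn}

If $c$ is singular and the circle $x$ crosses it once, then
\begin{equation}\label{tw}
g([x]+[c])=g([x])+1,
\end{equation}
so exactly one of $x$ and $T_c(x)$ is singular.

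\begin{lemma}\label{sys}
Any adjacent pair $c_1,d_1$ extends to $n$ mutually disjoint adjacent pairs $c_i,d_i$.
\end{lemma}

\begin{proof}
Let $F'$ be the complement of a regular neighborhood of $c_1\cup d_1$. The Arf invariant is additive, so it vanishes on $H_1(F')$, which therefore has a symplectic basis on which $g=0$. Every mod 2 symplectic basis is represented by circles with the standard intersection pattern, since the mapping class group maps onto the symplectic group [FM, Chapter 6].
\end{proof}

Statements like the next one are familiar from the study of spin mapping class groups; see [B], [H], [Sa]. We give a direct proof of the version that we need.

\begin{lemma}\label{conn}
Any two singular circles $c,d$ are joined by a chain. If $n\geq2$, the parity of its length may be prescribed.
\end{lemma}

\begin{proof}
Replacing $c$ by an adjacent circle, we may assume it is transverse to $d$. We use induction on $p=|c\cap d|$. If $p=0$, there is a circle $x$ crossing each of $c,d$ once, and one of $x,T_c(x)$ is adjacent to both. If $p=1$ there is nothing to prove.

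Let $p\geq2$, so that $c-d$ consists of $p$ open intervals. We claim that some component $R$ of $F-(c\cup d)$ abuts on both sides of $c$. Every component abuts on $c$, and two components facing each other across an arc of $d-c$ abut on a common side of $c$ near an end of that arc. If the claim were false, then since $F-c$ is connected, all components would abut only on one and the same side, which is absurd.

If $R$ abutted on only one interval $I$, then $R\cup I$ would be a proper open and closed subset of the connected set $F-d$. So there is an arc through $R$ which reaches $c$ from opposite sides, in two different intervals. Close it up by either of the two arcs of $c$ between its ends. After a small perturbation we get circles $x_1,x_2$, each crossing $c$ once and meeting $d$ in fewer than $p$ points, with $[x_1]+[x_2]=[c]$. By \eqref{tw} one of them is singular, which completes the induction.

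If $n\geq 2$, take $c_1=c$, $d_1$, $c_2$ as in Lemma \ref{sys}. By the case $p=0$, the circle $c_2$ is joined to each of $c_1,d_1$ by a chain of length 2. So there is a chain of length 5 from $c$ to itself.
\end{proof}

\section{Statement of Main Results}\label{C}

An immersion $i:F\to\E$ determines a quadratic form $g^i$ on $H_1(F)$. Its value on the class of a circle depends only on $i$ near that circle, and $g^{i\circ h}=g^i\circ h_*$ for a diffeomorphism $h$. Two immersions are regularly homotopic exactly when their forms are equal [P].

We keep the notation of [N2]. For an embedding $e$, the closures of the bounded and unbounded components of $\E-e(F)$ are $M^0(e)$ and $M^1(e)$. The kernel of $H_1(F)\to H_1(M^k(e))$ is $A^k(e)$, and $(A^0(e),A^1(e))$ is a TSD for $g^e$ [N2, Lemma 3.3]. The orientation which $F$ receives as the boundary of $M^0(e)$ is $o(e)$. For regularly homotopic embeddings we put
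$$\pp(e,e')=\pp(A^0(e),A^1(e);A^0(e'),A^1(e')),$$
and we let $\eep(e,e')\in\C$ be 0 if and only if $o(e)=o(e')$. The parity of the number of quadruple points is independent of the homotopy by [N1], and its value is the following.

\begin{thm}[{[N2, Theorem 3.5]}]\label{nowik}
The number mod 2 of quadruple points of any generic regular homotopy from $e$ to $e'$ is $\pp(e,e')+(n+1)\eep(e,e')$.
\end{thm}

\begin{dfn}
A regular homotopy $H_t$ has \emph{no triple points} if no point has more than two preimages under any $H_t$. We write $e\approx e'$ if such a regular homotopy joins $e$ to $e'$.
\end{dfn}

The condition is $C^1$-open, so the homotopy may be taken to be generic. Our main result is:

\begin{thm}\label{main}
Two regularly homotopic embeddings $e,e':F\to\E$ satisfy $e\approx e'$ if and only if
$$\pp(e,e')=0\quad\text{and}\quad\eep(e,e')=0.$$
\end{thm}

The necessity of the second condition holds in all dimensions, with $o(e)$ defined in the same way.

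\begin{thm}\label{ev}
Let $G$ be a closed connected $m$-manifold, $m\geq1$. If two embeddings $e,e':G\to\R^{m+1}$ are joined by a regular homotopy with no triple points, then $o(e)=o(e')$.
\end{thm}

From Theorem \ref{main} we will obtain the exact cost of joining any two embeddings.

\begin{thm}\label{opt}
For regularly homotopic embeddings $e,e':F\to\E$, define integers $q_0,t_0$ by
$$
\begin{array}{c|c|c}
(\pp(e,e'),\eep(e,e')) & q_0 & t_0\\ \hline
(0,0) & 0 & 0\\
(n+1,1) & 0 & 2\\
(n,1)\ \text{or}\ (1,0) & 1 & 4
\end{array}
$$
Every generic regular homotopy from $e$ to $e'$ has at least $q_0$ quadruple points, and at some time has at least $t_0$ triple points. There is one with exactly $q_0$ quadruple points and at most $t_0$ triple points at every time.
\end{thm}

The proof also shows that all four values of $(\pp,\eep)$ occur when $n\geq1$. So in positive genus the embeddings regularly homotopic to a given one form exactly four classes under $\approx$.

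\section{Walls and Linking Numbers}\label{D}

In this section we prove Theorem \ref{ev}. Let $H_t$, $0\leq t\leq1$, be the given homotopy. Put $N_t=G\times[0,t]$ and $E_t=\R^{m+1}\times[0,t]$, and define $J:N_1\to E_1$ by $J(x,t)=(H_t(x),t)$. After a small perturbation, $J$ is self-transverse, its double points form a closed submanifold $S$ of codimension 2 in the interior of $E_1$, and $t$ is a Morse function on $S$ with distinct critical values. The hypersurface $\Sigma=J^{-1}(S)$ has a free involution $\tau$, exchanging the two preimages of each double point. We fix finitely many regular values of $t$, called \emph{levels}: 0, 1, and one just below and one just above each critical value.

Since $G$ embeds in $\R^{m+1}$ it is orientable, and a choice of orientation coorients $J$. Along $S$ each of the two sheets is cut by the other into a positive and a negative half. This gives $\Sigma$ a positive and a negative side in $N_1$. Let $S^+$ be a copy of $S$ pushed slightly into the quadrant bounded by the two positive half sheets, and let $S^-$ be a copy pushed into the opposite quadrant, the pushes preserving the levels. Both are disjoint from $J(N_1)$.

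\begin{dfn}
A \emph{wall} at level $t$ is a component $a$ of $\Sigma\cap N_t$. We put $S_a=J(a)$, and denote by $S_a^\pm$ the corresponding parts of $S^\pm$.
\end{dfn}

If $a$ is a wall then so is $\tau a$, and possibly $\tau a=a$. Every loop in $N_t$ can be pushed into $G\times0$, which misses $\Sigma$. So every wall $a$ separates $N_t$. Let $N_a$ be the closure of the side not containing $G\times0$, and let $\chi_a:N_t-a\to\C$ be its characteristic function. Thus $\chi_a(x)$ counts the crossings of $a$ by a path from $G\times0$ to $x$. It has a constant value $\chi_a(b)$ on any other wall $b$. Let $\sigma(a)\in\{+,-\}$ be the side of $a$ on which $N_a$ lies, and put $S_a^*=S_a^{\sigma(a)}$.

Let $K$ be one of $S_b,S_b^+,S_b^-$, and let $\gamma$ be a 1-cycle in $E_t-K$. The linking number $\lk(\gamma,K)$ is the intersection number of $K$ with a 2-chain in $E_t$ bounded by $\gamma$. It is also the intersection number of $\gamma$ with any compact chain bounded by $K$, where boundaries of such chains are taken modulo $\R^{m+1}\times t$. We have
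\begin{equation}\label{zero}
\lk(J(\gamma),S_b^\pm)=0\qquad\text{for every 1-cycle $\gamma$ in $N_t$.}
\end{equation}
Indeed $J(\gamma)$ can be pushed along $J(N_t)$ into $\R^{m+1}\times0$, where it bounds.

For a wall $a$, choose $x\in a$ and a path in $N_t$ from $x$ to $\tau x$. Its image under $J$ is a loop, which we denote by $\ell_a$. The numbers $\lk(\ell_a,S_b^\pm)$ do not depend on the choices. For the path this is \eqref{zero}. Moving $x$ along a path $\alpha$ in $a$ changes the cycle $\ell_a$ by $J(\alpha)+J(\tau\alpha)=0$. When $\tau a=a$ we may take $\ell_a\su S_a$.

\begin{lemma}\label{one}
If $\tau a=a$ then $\lk(\ell_a,S_a^+)+\lk(\ell_a,S_a^-)=1$.
\end{lemma}

\begin{proof}
The short segments from $S_a^-$ through $S_a$ to $S_a^+$ form a hypersurface $C$ bounded by $S_a^+\cup S_a^-$. Take $\ell_a\su S_a\su C$. Going around $\ell_a$ exchanges the two cooriented sheets. It therefore exchanges the two remaining quadrants, which lie on the two sides of $C$. So $C$ is one-sided along $\ell_a$, and $\ell_a\cdot C=1$.
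\end{proof}

Call two distinct walls $a,b$ \emph{neighbors} if they are joined by an arc in $N_t$ whose interior misses $\Sigma$. In that case $\chi_c(a)=\chi_c(b)$ for every third wall $c$.

\begin{lemma}\label{nb}
Let $a,b$ be neighbors with $\tau a=a$ and $\chi_b(a)=0$. If $\tau b=b$, assume also that $\lk(\ell_b,S_b^*)=0$. Then $\lk(\ell_a,S_b^\pm)=0$.
\end{lemma}

\begin{proof}
Take $\ell_a\su S_a$, below level $t$. Its linking numbers with $S_b,S_b^+,S_b^-$ are then equal. It misses $J(N_b)$, because $J^{-1}(S_a)=a$ is disjoint from $N_b$. If $\tau b\neq b$, then $J|_{N_b}$ is a chain bounded by $S_b$, and we are done.

Let $\tau b=b$, and let $Z$ be the manifold obtained from $N_b$ by identifying $x$ with $\tau x$ for $x\in b$. The map $Z\to E_t$ induced by $J$ has a corner along $S_b$, formed by the two half sheets which enclose the quadrant containing $S_b^*$. Rounding this corner inside the quadrant, without reaching $S_b^*$, gives an immersion $j:Z\to E_t$ with $j(\pa Z)\su\R^{m+1}\times t$. Color the components of $E_t-j(Z)$ with two colors, so that the color changes across each sheet.

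The connected sets $S_b$ and $S_b^*$ have different colors. The interior of the arc joining $b$ to $a$ misses both $N_b$ and $\Sigma$, so its image misses $j(Z)$. Hence $\ell_a$ has the color of $S_b$.

Let $u:D^2\to E_t$ be a generic disc bounded by $\ell_a$, lying below level $t$. The pairs $(y,z)\in D^2\times Z$ with $u(y)=j(z)$ form a closed 1-manifold, which projects to a 1-cycle $\zeta$ in $Z$. The part of the disc having the color of $S_b^*$ is a 2-chain bounded by $j(\zeta)$, and it contains all intersections of the disc with $S_b^*$. Therefore
$$\lk(\ell_a,S_b^*)=\lk(j(\zeta),S_b^*).$$
Wherever $\zeta$ jumps from a point $x\in b$ to $\tau x$, insert a path in $b$ between these two points. This writes $\zeta$ as the sum of a cycle from $N_b$ and loops of the form $\ell_b$. The right side now vanishes by \eqref{zero} and the assumption.
\end{proof}

\begin{prop}\label{walls}
At every level, every wall $w$ satisfies:
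\begin{enumerate}
\item[(A)] If $\tau w\neq w$ then $\chi_w(\tau w)=0$.
\item[(B)] If $\tau w=w$ then $\lk(\ell_w,S_w^*)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
There are no walls at level 0. Let $s<t$ be consecutive levels, assume the statement at level $s$, and let $w$ be a wall at level $t$. Then $w\cap N_s$ is a union of walls $a_1,\dots,a_r$ at level $s$, and
$$\chi_w=\chi_{a_1}+\dots+\chi_{a_r}\quad\text{on } N_s-w.$$
We may use any $\ell_{a_i}$ as $\ell_w$, and compute its linking numbers in $E_s$. In particular, if $r=1$ then $w$ inherits the statement from $a_1$.

If $r=0$, then $w$ and $\tau w$ are two different discs, born at local minima $p$ and $\tau p$. The vertical segment from $G\times0$ to $\tau p$ misses $w$, so (A) holds.

Let $r\geq2$. Then we have passed a critical point of index 1, and $\Sigma\cap N_s$ has acquired two 1-handles, exchanged by $\tau$. One joins two different walls $a,b\su w$, and the other joins $\tau a$ to $\tau b$. Near either critical point $\Sigma$ is the graph of a Morse function on $G$, and the segment in $G\times s$ under the core of the handle has interior disjoint from $\Sigma$. So $a,b$ are neighbors, as are $\tau a,\tau b$. Up to exchanging $a$ and $b$ there are four cases.

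\emph{Case 1}: $a,b,\tau a,\tau b$ are all different. Then $w\cap N_s=a\cup b$ and $\tau w\neq w$. By (A) at level $s$,
$$\chi_w(\tau w)=\chi_a(\tau a)+\chi_b(\tau a)=\chi_a(\tau a)+\chi_b(\tau b)=0.$$

In the other cases $\tau w=w$ and $w\cap N_s=a\cup b\cup\tau a\cup\tau b$, and we must prove (B).

\emph{Case 2}: $b=\tau a$. By (A) we have $\chi_a(b)=\chi_b(a)=0$. So $\sigma(w)=\sigma(a)$ and $S_w^*\cap E_s=S_a^*$. Let $\ell_a$ be the image of the arc joining the neighbors $a,b$, followed by a path in $b$. Remove from $N_a$ a thin collar of $a$, and connect the image of the new boundary to $S_a^*$ by a strip inside the quadrant. This gives a chain bounded by $S_a^*$. It misses $S_a$, since $b$ is disjoint from $N_a$. It also misses the image of the arc, whose interior is disjoint from $N_a$ and $\Sigma$. So $\lk(\ell_a,S_a^*)=0$.

\emph{Case 3}: $\tau a=a$ and $\tau b\neq b$. Now $a$ is a neighbor of both $b$ and $\tau b$. So $\chi_b(a)=\chi_b(\tau b)=0$, and likewise $\chi_{\tau b}(a)=0$. It follows that $\sigma(w)=\sigma(a)$, and
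\begin{equation}\label{sum}
\lk(\ell_w,S_w^*)=\lk(\ell_a,S_a^*)+\lk(\ell_a,S_b^{\sigma(a)}).
\end{equation}
The first term vanishes by (B) at level $s$, and the second by Lemma \ref{nb}.

\emph{Case 4}: $\tau a=a$ and $\tau b=b$. Follow a path from $G\times0$ until it first meets $a\cup b$, and name the walls so that it ends on $a$. Then $\chi_b(a)=0$. Again $\sigma(w)=\sigma(a)$ and \eqref{sum} holds, and both terms vanish by (B) at level $s$ and Lemma \ref{nb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ev}]
Suppose a wall $a$ at level 1 separates $G\times0$ from $G\times1$. Proposition \ref{walls} also applies to the homotopy run backwards, and this replaces $N_a$ by the other side of $a$. If $\tau a\neq a$, then (A) puts $\tau a$ on both sides of $a$, which is impossible. If $\tau a=a$, then (B) gives $\lk(\ell_a,S_a^+)=\lk(\ell_a,S_a^-)=0$, contrary to Lemma \ref{one}.

So a generic path from $G\times0$ to $G\times1$ crosses $\Sigma$ an even number of times. Its image, pushed to the positive side of $J$, crosses $J(N_1)$ an even number of times. Its ends therefore have the same color in the two-coloring of $E_1-J(N_1)$. The unbounded regions at times 0 and 1 also have the same color. Hence the positive side is the unbounded one either for both of $e,e'$ or for neither, which says that $o(e)=o(e')$.
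\end{proof}

\section{Patches and Tubes}\label{E}

We return to surfaces in $\E$. We will often use the fact that a regular homotopy has no triple points if the surface is a union of two parts, on each of which it is injective at all times.

Let $\B^2$ be the equatorial disc of the unit ball $\B^3$. A \emph{patch} is a compact connected surface $P$, properly embedded in $\B^3$, which coincides with $\B^2$ near $\pa\B^3$. Given a closed connected surface $G$ and an embedding $\delta:\B^2\to G$, let $G_P$ be the result of replacing $\delta(\B^2)$ by $P$. For an embedding $f:G\to\E$, choose an orientation preserving embedding $\beta:\B^3\to\E$ with $\beta|_{\B^2}=f\circ\delta$ and $\beta^{-1}(f(G))=\B^2$. Let $f_P:G_P\to\E$ be equal to $\beta$ on $P$ and to $f$ elsewhere. By uniqueness of tubular neighborhoods, the isotopy class of $f_P$ depends only on that of $f$. Away from the patch, $o(f_P)$ agrees with $o(f)$.

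\begin{lemma}\label{patch}
Let $H_t$ be a generic regular homotopy between embeddings $f,f':G\to\E$. Then $f_P$ and $f'_P$ are joined by a generic regular homotopy with the same triple and quadruple points as $H_t$. In particular, $f\approx f'$ implies $f_P\approx f'_P$.
\end{lemma}

\begin{proof}
The pairs $(x,t)$ for which $H_t(x)$ has three or more preimages form a set of dimension at most 1. So there is an $x\in G$ which occurs in no such pair. Choose a disc $\delta_0:\B^2\to G$ centered at $x$, and a smooth family of orientation preserving embeddings $\beta_t:\B^3\to\E$ with $\beta_t|_{\B^2}=H_t\circ\delta_0$. Let $U$ be the interior of the disc.

For small $\rho$ and all $t$, every point of $\beta_t(\rho\B^3)$ has at most one preimage outside $U$. Otherwise, letting $\rho\to0$, we would find a $t$ for which $H_t(x)$ has two preimages outside $U$. (They stay distinct in the limit, since the maps $H_t$ are uniformly locally injective.) Similarly, for $t=0,1$ there are no preimages outside $U$.

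Precompose $H_t$ with a diffeomorphism isotopic to the identity which carries $\delta$ to $y\mapsto\delta_0(\rho y)$, having chosen $\delta_0$ with the same orientation as $\delta$. This changes $f,f'$ only by isotopy. Now insert $P$ at each time $t$ by means of $y\mapsto\beta_t(\rho y)$. There are no triple points in the balls $\beta_t(\rho\B^3)$ before or after the insertion, and nothing changes outside them. A small perturbation makes the result generic.
\end{proof}

Let $Y=[-1,1]\times D^2$, with \emph{end discs} $\{\pm1\}\times D^2$. Let $\omega:Y\to Y$ be a full twist, equal to the identity near the end discs.

\begin{lemma}\label{cyl}
If two embeddings $\phi,\phi':Y\to\E$ agree near the end discs, then $\phi'$ is isotopic to $\phi$ or to $\phi\circ\omega$, by an isotopy fixed near the end discs.
\end{lemma}

\begin{proof}
Let $Y_\pm$ be short cylinders at the two ends, on which $\phi=\phi'$. Consider embeddings with the same orientation as $\phi$. By isotopy extension, restriction from $Y$ to $Y_-\cup Y_+$ is a fibration of spaces of embeddings. The total space is homotopy equivalent to $SO(3)$ and the base to $SO(3)\times SO(3)\times S^2$. The map on $\pi_1$ is the diagonal $\C\to\C\oplus\C$. So the fiber has two components, exchanged by the loop which turns $Y_+$ once about its axis. This loop lifts to a path from $\phi$ to $\phi\circ\omega$.
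\end{proof}

\begin{dfn}
A circle $c\su F$ is \emph{$k$-compressible} for the embedding $e$ if $e(c)$ bounds a properly embedded disc in $M^k(e)$.
\end{dfn}

Let $c$ be non-separating. Identify a neighborhood of $c$ with $[-1,1]\times\pa D^2$, and let $F_c$ be the surface of genus $n-1$ obtained by replacing it with the end discs of $Y$. If $c$ is $k$-compressible for $e$, then $[c]\in A^k(e)$, so $c$ is singular for $g^e$. Surgery along the disc gives an embedding $\bar e:F_c\to\E$, together with an embedding $\phi:Y\to M^{1-k}(\bar e)$ which meets $\bar e(F_c)$ only in the end discs and agrees with $\bar e$ there. Conversely, any such $\bar e$ and $\phi$ determine an embedding $e$ of $F$, after rounding corners. We then say that $e$ is \emph{obtained from $\bar e$ by a tube of type $k$}. In this situation $M^k(e)=M^k(\bar e)\cup\phi(Y)$, and $o(e)$ agrees with $o(\bar e)$ away from the tube.

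\begin{lemma}\label{tube}
Let $e,e'$ be obtained from $\bar e,\bar e':F_c\to\E$ by tubes of the same type $k$. If $g^e=g^{e'}$ and $\bar e\approx\bar e'$, then $e\approx e'$.
\end{lemma}

\begin{proof}
First consider any two embeddings $e_1,e_2$ obtained from the same embedding of $F_c$ by tubes of type $k$. The tubes leave the surface on the same side, so after an isotopy they agree near their ends. Lemma \ref{cyl} gives a regular homotopy from $e_2$ to $e_1$ or to $e_1\circ T_c$. It is injective on the tube and on the rest of $F$, so it has no triple points. By \eqref{tw}, $e_1$ and $e_1\circ T_c$ have different quadratic forms. So $e_2\approx e_1$ if $g^{e_1}=g^{e_2}$, and $e_2\approx e_1\circ T_c$ otherwise.

Now choose $\delta:\B^2\to F_c$ with both end discs in the interior of its image. Let $P$ be $\B^2$ with a tube attached along the two corresponding discs, in the half of $\B^3$ which $\beta$ sends into $M^{1-k}(\bar e)$. Then $(F_c)_P=F$, and $\bar e_P$ is obtained from $\bar e$ by a tube of type $k$. The same holds for $\bar e'_P$ and $\bar e'$, since $o(\bar e)=o(\bar e')$ by Theorem \ref{ev}. After twisting the parametrization of the tube of $P$ if necessary, the first paragraph gives $e\approx\bar e_P$. By Lemma \ref{patch}, $\bar e_P\approx\bar e'_P$. The form of $\bar e'_P$ is therefore $g^e=g^{e'}$, and the first paragraph gives $\bar e'_P\approx e'$.
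\end{proof}

\begin{lemma}\label{comp}
If $n\geq1$, then for every embedding $e$ there is an embedding $f\approx e$ for which some non-separating circle is 0- or 1-compressible.
\end{lemma}

\begin{proof}
We use induction on $n$. By van Kampen's theorem and the loop theorem, some essential circle is compressible for $e$. If it is non-separating, as it must be when $n=1$, we are done. Otherwise surgery gives disjoint embeddings $e_0,e_1$ of surfaces $G_0,G_1$ of positive genus, joined by a tube $\phi(Y)$. At least one of the two surfaces lies outside the other, say $e_0(G_0)\su M^1(e_1)$. Then $K=M^0(e_1)\cup\phi(Y)$ is compact, has connected complement, and meets $e_0(G_0)$ precisely in one end disc $\Delta$.

Place a thin ball against $e_0(G_0)$ along a disc slightly larger than $\Delta$, on the side away from the tube. Extend it by a finger in $S^3-K$ until it contains $\infty$ in its interior. The closure of its complement is a ball $W\su\E$ containing $K$, such that $K\cap\pa W=\Delta$ and $\pa W$ coincides with $e_0(G_0)$ near $\Delta$. Shrink $W$ into itself by an isotopy of embeddings fixed near $\Delta$, until it lies in a small neighborhood of $\Delta$. Apply this isotopy to the part $\pa K-\Delta$ of $e(F)$, keeping the rest fixed. Each of the two parts stays embedded, so there are no triple points. At the end the moving part is close to $\Delta$ and in the interior of $W$, so it misses $e_0(G_0)$. We have thus reached an embedding of the form $(e_0)_P$.

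By induction, $e_0\approx f_0$ for some $f_0$ with a compressible non-separating circle. By Lemma \ref{patch}, $e\approx(f_0)_P$. We may move the circle off $\delta(\B^2)$ and choose $\beta$ to miss its compressing disc. It is then compressible for $(f_0)_P$.
\end{proof}

\begin{lemma}\label{model}
Let $e$ be an embedding, let $c,d$ be adjacent singular circles for $g^e$, and let $k\in\{0,1\}$. There is an embedding $f$ with $g^f=g^e$ and $o(f)=o(e)$, for which $c$ is $k$-compressible and $d$ is $(1-k)$-compressible. If $n\geq2$, we may also require $\pp(e,f)=0$.
\end{lemma}

\begin{proof}
Extend $c_1=c$, $d_1=d$ as in Lemma \ref{sys}. The boundary of a standard handlebody in $\E$ has circles $u_i,v_i$ with the same intersection pattern, where $u_i$ bounds a disc inside and $v_i$ bounds a disc outside. There is a diffeomorphism $f$ of $F$ onto this surface, with $o(f)=o(e)$, which takes each pair $\{c_i,d_i\}$ to $\{u_i,v_i\}$ in whichever order we choose. Both $g^f$ and $g^e$ vanish on the basis $[c_i],[d_i]$, so they are equal. The order for $i=1$ is dictated by $k$. By Lemma \ref{dim} and additivity, reversing the order for $i=2$ changes $\pp(e,f)$.
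\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $e\approx e'$, then $\eep(e,e')=0$ by Theorem \ref{ev}. Since there are no quadruple points, Theorem \ref{nowik} then gives $\pp(e,e')=0$.

We prove the converse by induction on $n$. For $n=0$, two embeddings inducing the same orientation are isotopic, by Alexander's theorem and the connectedness of $\mathrm{Diff}^+(S^2)$. Let $n\geq1$.

Suppose first that some non-separating circle $c$ is $k$-compressible for both $e$ and $e'$, with the same $k$. Let $\bar e,\bar e':F_c\to\E$ result from surgery. Then $o(\bar e)=o(\bar e')$. Also $g^{\bar e}=g^{\bar e'}$, since every class in $H_1(F_c)$ is represented by a circle missing the end discs. Identify $H_1(F_c)$ with $[c]^\perp/\langle[c]\rangle$. Since $M^k(\bar e)\su M^k(e)$, we have $A^k(\bar e)\su A^k(e)/\langle[c]\rangle$. Both sides have dimension $n-1$, so they are equal, and the same holds for $e'$. Lemma \ref{dim} now gives $\pp(\bar e,\bar e')=\pp(e,e')=0$. By induction $\bar e\approx\bar e'$, and by Lemma \ref{tube} $e\approx e'$.

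In general, by Lemma \ref{comp} and the implication already proved, we may assume that a non-separating circle $c$ is $k$-compressible for $e$ and a non-separating circle $c'$ is $k'$-compressible for $e'$. There is a chain $c=c_0,\dots,c_r=c'$ with $r\equiv k+k'\pmod 2$. For $n\geq2$ this is Lemma \ref{conn}. For $n=1$, every chain from $c$ to $c'$ has this parity. Indeed, the singular circles then lie in two homology classes, which alternate along a chain. These classes span $A^0(e)=A^0(e')$ and $A^1(e)=A^1(e')$, the equalities holding by Lemma \ref{dim}. So $[c]=[c']$ exactly when $k=k'$.

Put $k_j=(k+j)\bmod2$, $f_0=e$ and $f_{r+1}=e'$. For $1\leq j\leq r$, use Lemma \ref{model} to choose $f_j$ for which $c_{j-1}$ is $k_{j-1}$-compressible and $c_j$ is $k_j$-compressible, with $\pp(e,f_j)=0$ if $n\geq2$. Then $f_j$ and $f_{j+1}$ have the same quadratic form and orientation, and $c_j$ is $k_j$-compressible for both. Moreover $\pp(f_j,f_{j+1})=0$. For $n\geq2$ this follows from additivity, and for $n=1$ from the fact that $[c_j]$ spans $A^{k_j}$ for both. By the case treated first, $f_j\approx f_{j+1}$ for all $j$, so $e\approx e'$.
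\end{proof}

\section{Optimal Regular Homotopies}\label{F}

An \emph{eversion} is a regular homotopy between embeddings $f,f'$ with $o(f)\neq o(f')$. We need two particular eversions. The first is Morin's eversion of the sphere, in which two pairs of triple points are created, one quadruple point occurs, and two pairs of triple points are destroyed. All its other events are tangencies of two sheets. See the appendix to [A], and also [Su] and [BB]. The second is the following.

\begin{lemma}\label{torus}
The torus has a generic eversion with no quadruple points and at most two triple points at every time.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, immerse the unit sphere by
$$j_s(x,y,z)=(x,y,z-2sz^3).$$
Each of the two hemispheres $\pm z\geq0$ is embedded as a graph. The double curve of $j_1$ is the circle $C=\{x^2+y^2=\frac12,\ z=0\}$, and over the disc bounded by $C$ the northern hemisphere lies below the southern one.

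Attach to the round sphere a thin round tube along the following arc in the plane $y=0$, with its corners smoothed. The arc leaves the northern hemisphere at $x=\frac1{10}$, rises to $z=2$, runs to $x=2$, descends to $z=-2$, runs to $x=-\frac1{10}$, and rises to the southern hemisphere. This gives an embedding $f$ of the torus, which we deform in four steps.

\emph{Step 1}: Let $s$ go from 0 to 1, lengthening the first and last segments of the tube so that it stays attached. Near either of these segments the surface consists of two embedded parts: a hemisphere together with the segment attached to it, and the other hemisphere. Elsewhere only the two hemispheres can meet. So there are no triple points.

\emph{Step 2}: Slide the descending segment from $x=2$ to $x=\frac12$. The tube stays embedded, so the triple points are its intersections with $C$. In the plane $z=0$ we see a small round circle passing across $C$. So one pair of triple points is created and then destroyed, and both events are non-degenerate.

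\emph{Step 3}: The tube now lies in the open cylinder $x^2+y^2<\frac12$, which is diffeomorphic to $\E$ and contains no double points of $j_1$. Apply Lemma \ref{cyl} in this cylinder to move the tube to a short unknotted tube, rising from the northern to the southern hemisphere through the region between them. Then slide it to the $z$-axis. No triple points occur. We have reached a parametrization of a torus of revolution whose profile is a figure eight. An isotopy of the open half plane takes the profile to $\theta\mapsto(2+\sin\theta,\sin2\theta)$. Call the resulting immersion $i$.

\emph{Step 4}: Rotate the profile through the angle $\pi$ about its double point. It stays in the open half plane, and returns to itself with $\theta$ replaced by $-\theta$. This takes $i$ to $i\circ h$ without triple points, where $h$ reverses orientation.

Finally, run Steps 1--3 backwards, precomposed with $h$. We arrive at $f\circ h$, and $o(f\circ h)\neq o(f)$. A small perturbation makes the eversion generic without changing its pattern of triple points.
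\end{proof}

\begin{lemma}\label{any}
Let $H_t$ be a generic eversion of a surface $G$ of genus at most $n$. Then every embedding $e:F\to\E$ is the start of a generic eversion with the same triple and quadruple points as $H_t$.
\end{lemma}

\begin{proof}
Choose a patch $P$ such that $G_P$ has genus $n$. By Lemma \ref{patch}, there is such an eversion starting at some embedding $f$ of $G_P$. Using dual bases, choose a symplectic isomorphism $H_1(F)\to H_1(G_P)$ which takes $A^k(e)$ to $A^k(f)$ for $k=0,1$. It is induced by a diffeomorphism $h$. We may arrange that $o(f\circ h)=o(e)$, because $F$ has an orientation reversing reflection acting trivially on mod 2 homology. Now $e$ and $f\circ h$ have the same TSD, and hence the same quadratic form. By Theorem \ref{main}, $e\approx f\circ h$. Follow this homotopy by the eversion of $f$, precomposed with $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
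In the second row of the table, triple points must occur by Theorem \ref{ev}, and in a generic regular homotopy they are created in pairs. In the third row a quadruple point must occur by Theorem \ref{nowik}, and just before it its four sheets have four triple points. This proves the lower bounds.

The first row is attained by Theorem \ref{main}. For the others we apply Lemma \ref{any}, and read off the value of $\pp$ from Theorem \ref{nowik}. Morin's eversion leads from $e$ to an embedding $e_1$ with $(\pp(e,e_1),\eep(e,e_1))=(n,1)$, using one quadruple point and at most four triple points at a time. For $n=0$ we always have $\pp=0$, so there is no other case. For $n\geq1$, the eversion of Lemma \ref{torus} gives the value $(n+1,1)$, using no quadruple points and at most two triple points at a time. Performing one after the other gives the value $(1,0)$, using one quadruple point and at most four triple points at a time.

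So within the stated bounds we can always reach an embedding $e_1$ with $\pp(e,e_1)=\pp(e,e')$ and $\eep(e,e_1)=\eep(e,e')$. By additivity and Theorem \ref{main}, $e_1\approx e'$.
\end{proof}

The results extend to regularly homotopic embeddings $e,e'$ of a disjoint union $F_1\cup\dots\cup F_r$ of closed orientable surfaces. As observed at the end of [N2], translating the components one at a time into distant balls creates only double points. We may then deform them one after another, each in its own ball. Conversely, a regular homotopy of the union restricts to each component. Hence $e\approx e'$ if and only if $\pp$ and $\eep$ vanish on every component. The least number of quadruple points is the sum of the numbers $q_0$ of the components, the least bound on simultaneous triple points is the largest of their numbers $t_0$, and a single regular homotopy attains both.

\end{document}
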